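\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\newcommand{\pn}{\operatorname{pn}}
\newcommand{\sa}{\operatorname{sa}}
\newcommand{\arb}{\operatorname{a}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Sharper Bounds on Local and Union Page Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The local page number $\pn_\ell(G)$ and the union page number $\pn_u(G)$ are two
relaxations of the page number, due to Merker and Ueckerdt.
We prove that every planar graph has local page number at most $3$.
This is best possible, and it contrasts with the existence of planar graphs of page number $4$.
For every $k\geq 3$ we construct a graph of tree-width $k$ whose local and union page numbers
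equal $k+1$, which is again best possible.
These results answer two questions of Merker and Ueckerdt.
We also improve their general bound $\pn_u(G)\leq 4\pn_\ell(G)+2$ to
$\pn_u(G)\leq(3+o(1))\pn_\ell(G)$, and we show that no factor smaller than $2$ is possible.
\end{abstract}

\section{Introduction}

Arrange the vertices of a graph $G=(V,E)$ along a line, the \emph{spine}, according to a total
ordering $\prec$.
Two edges \emph{cross} if their four ends are distinct and alternate along the spine.
Reversing $\prec$ or shifting it cyclically does not change which edges cross.
An edge \emph{spans} the vertices that lie strictly between its ends.
A \emph{book embedding} $(\prec,\calP)$ consists of such an ordering and a partition $\calP$ of
$E$ into \emph{pages}, none of which contains two crossing edges.
The least possible number of pages is the \emph{page number} $\pn(G)$~\cite{BK79}.

This paper concerns two variants proposed by Merker and Ueckerdt~\cite{MU19}.
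We recall them first and state our results in Section~\ref{sec:results}.

\medskip\noindent\textbf{Local Page Numbers.}\;
Write $\calP_v$ for the set of pages that contain an edge at the vertex $v$.
A book embedding is \emph{$k$-local} if $|\calP_v|\leq k$ for all $v$, however many pages there
are in total.
The \emph{local page number} $\pn_\ell(G)$ is the least $k$ such that $G$ has a $k$-local book
embedding.

\medskip\noindent\textbf{Union Page Numbers.}\;
In a \emph{union embedding}, two edges of one page may cross, provided that they belong to
different connected components of that page.
The \emph{union page number} $\pn_u(G)$ is the least number of pages in a union embedding of $G$.
Giving each component a page of its own shows the first inequality in
\begin{equation}\label{eq:chain}
 \pn_\ell(G)\leq\pn_u(G)\leq\pn(G).
\end{equation}

\medskip\noindent\textbf{Motivation.}\;
Both parameters come from the covering number framework of Knauer and Ueckerdt~\cite{KU16};
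see~\cite{GSU25} for a general comparison of local and union covering numbers.
They tell us whether a graph needs many pages for a global reason, or whether many pages must
already meet at a single vertex.
For complete graphs there is a real difference, since $\pn(K_n)=\lceil n/2\rceil$ for
$n\geq4$~\cite{BK79}, whereas $\pn_\ell(K_n)=n/3\pm O(1)$~\cite{FMUV21}.
For planar graphs and for graphs of tree-width $k$, the largest local page number was determined
up to an additive $1$ in~\cite{MU19}; see also~\cite{MU20}.
To our knowledge both gaps have remained open.
We close them, and the two classes turn out to behave in opposite ways.

\subsection{Our Contribution}\label{sec:results}

We begin with the first inequality in~\eqref{eq:chain}.
Merker and Ueckerdt~\cite[Theorem~1]{MU19} proved $\pn_u(G)\leq4\pn_\ell(G)+2$ and asked how large
the ratio of the two parameters can be.
Their example $K_5$ has ratio $3/2$.
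We show that asymptotically the answer lies between $2$ and $3$.

\begin{theorem}\label{thm:ratio}
There is an absolute constant $c$ such that every graph $G$ with $\pn_\ell(G)=k\geq1$ satisfies
\[
 \pn_u(G)\leq 3k+c\log(3k).
\]
For every $k\geq2$ there is a graph $G$ with $\pn_\ell(G)\leq k$ and $\pn_u(G)\geq 2k-2$.
\end{theorem}

Planar graphs have page number at most $4$~\cite{Yan89}, and Bekos et al.~\cite{BKKPRU20} and
Yannakakis~\cite{Yan20} showed that four pages can be necessary.
The local page number of a planar graph can be as large as $3$~\cite[Theorem~2]{MU19}, and the best
upper bound so far was $4$.
We prove that the lower bound is the truth.

\begin{theorem}\label{thm:planar}
Every planar graph $G$ satisfies $\pn_\ell(G)\leq3$.
\end{theorem}

The largest page number of a graph of tree-width $k$ is $k$ for $k\leq2$~\cite{BK79,RV95}.
For $k\geq3$ it is $k+1$, where the upper bound is due to Ganley and Heath~\cite{GH01} and the
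lower bound was proved in~\cite{DW07,VWY09}.
For the local and union page numbers, only the lower bound $k$ was known~\cite[Theorem~3]{MU19}.
Here the two relaxations gain nothing.

\begin{theorem}\label{thm:tw}
For every $k\geq3$ there is a graph $G$ of tree-width $k$ with
$\pn_\ell(G)=\pn_u(G)=k+1$.
\end{theorem}

\section{Bounds in Terms of Arboricity}\label{sec:ratio}

The \emph{arboricity} $\arb(H)$ and the \emph{star arboricity} $\sa(H)$ are the least numbers of
forests and of star forests, respectively, that partition $E(H)$.
We use three known facts.
\begin{itemize}
 \item We have $\arb(H)\leq k$ if and only if every non-empty set $X\subseteq V(H)$ induces at most
 $k(|X|-1)$ edges (Nash-Williams~\cite{Nas64}).
 \item We have $\sa(H)\leq2\arb(H)$, since the edges of a rooted tree split into two star forests
 by the parity of their depth.
 \item There is an absolute constant $c$ such that $\sa(H)\leq\arb(H)+c\log\Delta$ whenever
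 $\Delta\geq2$ and $H$ has maximum degree at most $\Delta$ (Alon, McDiarmid and
 Reed~\cite{AMR92}).
\end{itemize}
Stars are crossing-free in every ordering, so $\pn_u(G)\leq\sa(G)$, as observed in~\cite{MU19}.
The factor $4$ obtained there comes from applying the second fact to the whole graph.
We instead cut every page into two forests, one of which has small degree, so that the third fact
applies to their union.
The decomposition we need goes back to Balogh, Kochol, Pluh\'ar and Yu~\cite{BKPY05}, and we
include a proof.

\begin{lemma}\label{lem:split}
The edges of an outerplanar graph can be partitioned into two forests $F$ and $B$ such that $B$ has
maximum degree at most $3$.
\end{lemma}
\begin{proof}
We may assume that the graph is maximal outerplanar and has an edge.
Order its vertices as $v_1,\dots,v_n$ so that $v_1v_2$ lies on the outer face and every $v_j$ with
$j\geq3$ has exactly two earlier neighbors, which are adjacent.
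Call the edge between these neighbors the \emph{base} of $v_j$.
The edge $v_1v_2$ lies in at most one triangle.
Every other edge lies in at most two, one of which is created together with the edge.
Hence no edge is the base of two vertices.

Put $v_1v_2$ into $F$.
If $v_j$ has base $v_hv_i$ with $h<i$, put $v_hv_j$ into $F$ and $v_iv_j$ into $B$.
In each of $F$ and $B$, every vertex has at most one earlier neighbor, so both are forests.
The later neighbors of $v_i$ in $B$ have distinct bases, each joining $v_i$ to an earlier vertex.
So there are at most two of them.
\end{proof}

The next lemma says that arboricity does not drop in the local setting; compare~\cite{KU16}.

\begin{lemma}\label{lem:local-arb}
If $H$ is a union of forests and every vertex lies in at most $k$ of them, then $\arb(H)\leq k$.
\end{lemma}
\begin{proof}
Let $\emptyset\neq X\subseteq V(H)$, and let $X_1,\dots,X_m$ be the non-empty intersections of $X$
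with the vertex sets of the forests.
Then $X$ induces at most $\sum_i(|X_i|-1)$ edges.
This sum is at most $m(|X|-1)$, and it is also at most $k|X|-m$.
Whether $m\leq k$ or $m\geq k$, it is therefore at most $k(|X|-1)$.
\end{proof}

To prove the first part of Theorem~\ref{thm:ratio}, take a $k$-local book embedding of $G$.
Every page is outerplanar, so Lemma~\ref{lem:split} splits each page $P$ into forests $F_P$ and
$B_P$.
Let $F=\bigcup_PF_P$ and $B=\bigcup_PB_P$.
Both graphs have arboricity at most $k$ by Lemma~\ref{lem:local-arb}, and $B$ has maximum degree at
most $3k$.
Thus
\[
 \pn_u(G)\leq\sa(F)+\sa(B)\leq 2k+k+c\log(3k).
\]

For the second part, and again in Section~\ref{sec:tw}, we need a way to confine the neighbors of a
vertex.

\begin{observation}\label{obs:trap}
Let $v^-\prec v\prec v^+$, and let $u\neq w$ be vertices outside the closed interval $[v^-,v^+]$.
Then $vw$ crosses $uv^-$ or $uv^+$.
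\end{observation}

Indeed, in the cyclic order $v^-,v,v^+,u,w$ it crosses $uv^-$, and in the cyclic order
$v^-,v,v^+,w,u$ it crosses $uv^+$.

Now fix $k\geq2$.
Start with a complete bipartite graph with classes $U$ and $X$, where $|U|=k-1$ and
$|X|=3k^2(2k)^{k-1}$.
For every $k$-element set $Y\subseteq X$, add $3(2k)^k$ new vertices with neighborhood $Y$.
Call the result $G$.
Use one page for the star at each $u\in U$, and one page for the remaining edges at each $x\in X$.
With any ordering this is a $k$-local book embedding, so $\pn_\ell(G)\leq k$.

Consider a union embedding of $G$ with at most $2k$ pages.
The set $U$ cuts the spine into $k$ intervals.
By the pigeon-hole principle, one of them contains vertices $x_1\prec\dots\prec x_{3k}$ of $X$ such
that, for each $u\in U$, all edges $ux_i$ lie on the same page $p_u$.
No page contains a $K_{2,3}$, as this graph is connected and not outerplanar.
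Hence the $k-1$ pages $p_u$ are distinct.

Let $Y=\{x_{3i-1}\mid 1\leq i\leq k\}$.
Three of the vertices added for $Y$ agree, for every $y\in Y$, on the page of their edge to $y$.
Let $w$ be one of them.
Again because no page contains a $K_{2,3}$, the $k$ edges at $w$ lie on distinct pages.
For at least $k-1$ indices $i$, the vertex $w$ lies outside $[x_{3i-2},x_{3i}]$.
For such an $i$, the edge $wx_{3i-1}$ lies on none of the pages $p_u$.
Otherwise it would be in one component with $ux_{3i-2}$ and $ux_{3i}$, and it crosses one of these
by Observation~\ref{obs:trap}.
So there are at least $2k-2$ pages, and Theorem~\ref{thm:ratio} is proved.

\section{Planar Graphs}\label{sec:planar}

We now prove Theorem~\ref{thm:planar}.
It suffices to consider a plane triangulation $G$.
We build $G$ from the outside inwards along its separating triangles, and we lay out each
$4$-connected piece along a Hamiltonian path.
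This general plan is classical~\cite{BK79,BS84}.
What is new is the invariant, which reserves room on the spine for the contents of every face
while using only three pages at each vertex.

Throughout this section pages are treated as labels, so a page may be empty.
Let $T\subseteq G$ be a triangulation with the same outer triangle as $G$.
Form a multigraph $T^+$ by adding a \emph{placeholder} $g$ for each inner face of $T$.
It is joined by single edges to two vertices of that face, and by two parallel edges to the third.
We say that $g$ has \emph{type}
\[
 (x:p,\quad y:q,\quad z:r,s)
\]
if $gx$ lies on page $p$, $gy$ lies on page $q$, and the two edges $gz$ lie on pages $r$ and $s$.
An \emph{extendable embedding} of $T$ is a book embedding of some such $T^+$, together with a list
$L(v)$ of exactly three pages for each $v\in V(T)$, such that:
\begin{description}
 \item[(E1)] Every edge of $T^+$ at a vertex $v\in V(T)$ lies on a page of $L(v)$.
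 \item[(E2)] Every placeholder has a type $(x:p,\ y:q,\ z:r,s)$ in which $p,q,r$ are pairwise
 distinct and $s\neq r$.
\end{description}
Note that $s$ may equal $p$ or $q$.
A page is \emph{new} if it occurs in no list so far.
By~(E1), deleting the placeholders leaves a $3$-local book embedding of $T$.
So we want an extendable embedding of $G$.

The outer triangle $xyz$ has one.
Use the ordering $x,y,z,g$, put the triangle on page $1$, give $g$ the type $(x:1,\ y:2,\ z:3,1)$,
and let all lists be $\{1,2,3\}$.

Suppose that $T\neq G$ has an extendable embedding.
Some inner face $xyz$ of $T$ has a vertex of $G$ in its interior.
Among the triangulations $Q\subseteq G$ with outer triangle $xyz$ and at least one inner vertex,
choose one with the fewest vertices.
Then $Q$ has no separating triangle, since we could delete the interior of such a triangle.
Hence $Q$ is $K_4$ or $4$-connected.
We show in both cases that $T\cup Q$ has an extendable embedding.
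Theorem~\ref{thm:planar} then follows by induction.

Name the vertices so that the placeholder $g$ of the face $xyz$ has type $(x:p,\ y:q,\ z:r,s)$ as
in~(E2).
We will delete $g$ and put a sequence $W$ of new vertices in its place on the spine.
A new edge is \emph{internal} if both its ends lie in $W$.
It is \emph{external} if it joins $W$ to one of $x,y,z$, which is then its \emph{outer end}.

\begin{observation}\label{obs:subst}
Suppose that every external edge with outer end $o$ lies on a page that contained an edge $go$.
Then no new edge crosses an old edge on the same page.
\end{observation}

Indeed, the remaining old edges have no end in $W$, so they cross no internal edge.
An old edge that crosses an external edge with outer end $o$ would also have crossed $go$.
It will therefore suffice to compare new edges with each other.
Here an internal edge crosses an external edge exactly if it spans the end of the latter in $W$.

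\begin{lemma}\label{lem:k4}
If $Q\cong K_4$, then $T\cup Q$ has an extendable embedding.
\end{lemma}
\begin{proof}
Let $d$ be the inner vertex of $Q$.
Exchanging $(x,p)$ with $(y,q)$ if necessary, assume that $s\neq p$.
Reversing the spine if necessary, assume that $z,g,y$ occur in this cyclic order.
Let $s'=s$ if $s\neq q$, and let $s'$ be a new page if $s=q$.
Then $p,q,r,s'$ are pairwise distinct.
Set $L(d)=\{p,q,s'\}$, which contains $s$, and put $dx,dy,dz$ on the pages $p,q,s$, respectively.
Replace $g$ by $W=(g_1,d,g_2,g_3)$, with the following placeholders.
\[
\begin{array}{c@{\qquad}c@{\qquad}l}
 \text{placeholder}&\text{face}&\text{type}\\ \hline
 g_1&xzd&(x:p,\ z:r,\ d:s',q)\\
 g_2&yzd&(y:q,\ z:r,\ d:s',p)\\
 g_3&xyd&(x:p,\ y:q,\ d:s',p)
\end{array}
\]
Conditions (E1) and (E2) hold, and Observation~\ref{obs:subst} applies.

All internal edges are incident to $d$, so they do not cross each other.
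The only ones that span a vertex are the two edges $dg_3$, on pages $s'$ and $p$.
They span just $g_2$, whose external edges lie on $q$ and $r$.
Two external edges on one page have the same outer end, with one exception: if $s=q$, then $zd$
shares its page with $yd$, $yg_2$ and $yg_3$.
It crosses none of them, because $z,d,g_2,g_3,y$ occur in this cyclic order.
\end{proof}

Now let $Q$ be $4$-connected, and put $H=Q-\{x,y,z\}$.
Let $xza$, $xyb$ and $yzt$ be the inner faces of $Q$ at its three outer edges.
The neighbors of $x$, of $y$ and of $z$ in $H$ form paths from $a$ to $b$, from $t$ to $b$ and from
$t$ to $a$, respectively.
We call them the \emph{sides} of $H$.
Each side has an edge because $Q$ has minimum degree at least $4$, so $a,b,t$ are distinct.
Since $Q$ has no separating triangle, two sides meet only in their common end.
In particular, $t$ is not adjacent to $x$.
The sides form a cycle $C$ that bounds the outer face of $H$.
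All other faces of $H$ are triangles, so $H$ is $2$-connected.
Let $t_y$ and $t_z$ be the neighbors of $t$ on the sides of $y$ and of $z$, respectively.
Possibly $t_y=b$ or $t_z=a$.

We need a Hamiltonian path through a prescribed edge, which we get from Thomassen's theorem on Tutte
paths (see also~\cite{SS17}).

\begin{theorem}[Thomassen~\cite{Tho83}]\label{thm:tutte}
Let $H$ be a $2$-connected plane graph with outer cycle $C$.
Let $a\in V(C)$, $e\in E(C)$ and $b\in V(H)\setminus\{a\}$.
Then $H$ has a path $R$ from $a$ to $b$ through $e$ such that every component of $H-V(R)$ has at most
three neighbors on $R$, and at most two if it contains a vertex of $C$.
\end{theorem}

\begin{lemma}\label{lem:ham}
The graph $H$ has a Hamiltonian path $R$ from $a$ to $b$ that contains the edge $tt_y$.
\end{lemma}
\begin{proof}
Take $R$ from Theorem~\ref{thm:tutte} with $e=tt_y$, and suppose that $H-V(R)$ has a component $K$.
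If $K$ avoids $C$, then it has no neighbor among $x,y,z$.
Otherwise, as $a,b,t$ lie on $R$, every side that meets $K$ contains two neighbors of $K$ on $R$.
Two sides would thus give at least three such neighbors, while $K$ has at most two.
So $K$ meets only one side and has only one neighbor among $x,y,z$.
In both cases $K$ has at most three neighbors in $Q$, and these separate it from one of $x,y,z$.
This contradicts $4$-connectivity.
\end{proof}

\begin{lemma}\label{lem:4conn}
If $Q$ is $4$-connected, then $T\cup Q$ has an extendable embedding.
\end{lemma}
\begin{proof}
Order $V(H)$ from $a$ to $b$ along the path $R$ of Lemma~\ref{lem:ham}.
Together with the edges $by$, $yx$, $xz$ and $za$, this path forms a Hamiltonian cycle $Z$ of $Q$.
Every other edge of $Q$ is a chord drawn \emph{inside} or \emph{outside} $Z$.
By planarity, two inside chords do not cross in the order $z,a,\dots,b,y,x$, and neither do two
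outside chords.

The edges $xy$ and $xz$ bound the outer face, so all chords at $x$ are inside.
The chord $yz$ is outside.
The two edges of $Z$ at $y$ bound the face $xyb$, so all chords at $y$ are on the same side of $Z$ as
$yz$, that is, outside.
The same holds at $z$.
This has three consequences.
\begin{description}
 \item[(i)] No inside chord in $H$ spans a neighbor of $x$.
 No outside chord in $H$ spans a neighbor of $y$ or of $z$; in particular, none spans $t$.
 \item[(ii)] All neighbors $u\in V(H)$ of $z$ satisfy $u\preceq t$, since otherwise $zu$ would cross
 $yt$.
 Likewise, all neighbors $u\in V(H)$ of $y$ satisfy $u\succeq t$.
 As $tt_y$ is an edge of $R$, the vertex $t_y$ is the successor of $t$.
 \item[(iii)] Every outside chord in $H$ has both ends $\preceq t$ or both ends $\succeq t_y$, since
 otherwise it would span $t$ or $t_y$.
\end{description}

\emph{The edges of $Q$.}
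The triangle $xyz$ is already embedded.
We assign the other edges as follows.
\begin{itemize}
 \item Page $p$ gets the edges of $R$, the inside chords in $H$, and the edges from $x$ to $H$.
 \item Page $q$ gets the outside chords in $H$ with both ends $\succeq t_y$, and the edges from $y$
 to $H$.
 \item Page $r$ gets the outside chords in $H$ with both ends $\preceq t$, and the edges from $z$
 to $H$.
\end{itemize}
Every vertex $u\neq t$ of $H$ has used at most two pages, and we give it a new page $S_u$ of its own.
That is, we set
\[
 L(u)=\begin{cases}
 \{p,r,S_u\}&\text{if }u\prec t,\\
 \{p,q,r\}&\text{if }u=t,\\
 \{p,q,S_u\}&\text{if }u\succ t.
 \end{cases}
\]

\emph{Five special faces.}
The set $\{x,y,z,t\}$ induces the edges $xy,yz,xz,yt,zt$.
Hence exactly five inner faces of $Q$ contain two or more vertices of this set.
They get the following placeholders.
\[
\begin{array}{c@{\qquad}c@{\qquad}l}
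 \text{placeholder}&\text{face}&\text{type}\\ \hline
 g_1&xza&(x:p,\ z:r,\ a:S_a,r)\\
 g_2&ytt_y&(y:q,\ t_y:S_{t_y},\ t:p,r)\\
 g_3&ztt_z&(z:r,\ t_z:S_{t_z},\ t:p,q)\\
 g_4&yzt&(y:q,\ z:r,\ t:p,q)\\
 g_5&xyb&(x:p,\ y:q,\ b:S_b,q)
\end{array}
\]
These types respect (E1) and (E2).
Replace $g$ by
\[
 W=(g_1,\ a,\dots,\ g_2,\ t,\ g_3,\ g_4,\ t_y,\dots,b,\ g_5),
\]
where the vertices of $H$ keep their order along $R$.
Observation~\ref{obs:subst} applies, so we only compare new edges.

Each page $S_u$ is a star centered at $u$.
On each of $p,q,r$, all external edges have the same outer end.
No two new edges of $Q$ on one page cross, by planarity and~(i).
It remains to check the edges at $g_1,\dots,g_5$ on the pages $p,q,r$.
\begin{itemize}
 \item The internal edges $ag_1$, $tg_2$, $tg_3$ and $bg_5$ join consecutive vertices and cross
 nothing.
 The edges $tg_4$ lie on $p$ and $q$ and span only $g_3$.
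 On these two pages $g_3$ is joined to $t$ alone, so there is no crossing.
 \item The external edges at $g_1$ and $g_5$ cause no crossing, since no internal edge spans an end
 of $W$.
 \item The external edges $yg_2$ and $yg_4$ lie on $q$.
 The internal edges on $q$ are $tg_3$, $tg_4$, and edges with both ends $\succeq t_y$.
 None of them spans $g_2$ or $g_4$.
 \item The external edges $zg_3$ and $zg_4$ lie on $r$.
 All internal edges on $r$ have both ends $\preceq t$, so none spans $g_3$ or $g_4$.
\end{itemize}

\emph{The remaining faces.}
Every other inner face of $Q$ has the form $uvw$ with $u,v\in V(H)\setminus\{t\}$.
We treat these faces one at a time.
Choose distinct pages $r',s'\in L(w)$, and insert a placeholder of type
\[
 (u:S_u,\quad v:S_v,\quad w:r',s')
\]
immediately after $w$ on the spine.
If $w\in\{x,y,z\}$, this position may be far from $W$.
The two edges to $w$ join consecutive vertices and cross nothing.
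The pages $S_u$ and $S_v$ remain stars, so they remain crossing-free.
Condition~(E1) is preserved, and (E2) holds because $S_u,S_v\notin L(w)$.
In the end every inner face of $T\cup Q$ has a placeholder.
\end{proof}

Lemmas~\ref{lem:k4} and~\ref{lem:4conn} complete the induction and prove Theorem~\ref{thm:planar}.

\section{Graphs with Bounded Tree-Width}\label{sec:tw}

We turn to Theorem~\ref{thm:tw}.
As in~\cite{DW07,MU19,MU20}, we attach many vertices to the same clique and pass to some whose edges
use the same pages.
The final contradiction is in the spirit of the lower bounds for the classical page
number~\cite{DW07,VWY09}.
The new step is a descent argument, which finds an interval of the spine that some clique reaches
through only $k$ pages in total.

Fix $k\geq3$ and put $N=(k+1)k^k(2k^3+1)$.
Let $G_0=K_k$.
Obtain $G_i$ from $G_{i-1}$ by adding, for every $k$-clique $C$ of $G_{i-1}$, a set of $N$ new vertices
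with neighborhood $C$.
These are the \emph{children of $C$ in round $i$}.
The graph $G=G_{k^2}$ is a $k$-tree, so it has tree-width $k$, and $\pn(G)\leq k+1$ by~\cite{GH01}.
In view of~\eqref{eq:chain}, it remains to show that $\pn_\ell(G)>k$.
Suppose to the contrary that $(\prec,\calP)$ is a $k$-local book embedding of $G$.

A \emph{cell on $C$ in round $i$} consists of three children $v^-\prec v\prec v^+$ of $C$ in round $i$
with the properties below.
Here $I$ is the open interval of the spine between $v^-$ and $v^+$, and for $u\in C$ we write $A_u$ for
the set of pages that contain an edge from $u$ to a vertex in $I$.
\begin{description}
 \item[(C1)] No vertex of $C$ lies in $I$.
 \item[(C2)] For each $u\in C$, the edges $uv^-$, $uv$ and $uv^+$ lie on a common page $p_u$.
 \item[(C3)] The sets $A_u$ with $u\in C$ are pairwise disjoint.
\end{description}
We call $v$ the \emph{center} of the cell and $|\bigcup_{u\in C}A_u|$ its \emph{weight}.
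Since $p_u\in A_u\subseteq\calP_u$, the pages $p_u$ are distinct, and the weight lies between $k$ and
$k^2$.

\begin{lemma}\label{lem:cell}
For $1\leq i\leq k^2$, every $k$-clique $C$ of $G_{i-1}$ has a cell in round $i$.
\end{lemma}
\begin{proof}
The clique $C$ cuts the spine into $k+1$ intervals.
There are at most $k^k$ ways to assign pages to the edges between a child and $C$.
So one interval contains children $v_0\prec v_1\prec\dots\prec v_{2k^3}$ with the same assignment.
For $1\leq j\leq k^3$, the triple $v_{2j-2},v_{2j-1},v_{2j}$ satisfies (C1) and (C2).
Let $I_j$ be its open interval.

Fix distinct $u,u'\in C$ and a page $P\in\calP_u\cap\calP_{u'}$.
We claim that at most one $I_j$ receives edges of $P$ from both $u$ and $u'$.
Suppose that $I_j$ and $I_{j'}$ both do, where $j<j'$.
After exchanging $u$ and $u'$ if necessary, the cyclic order is $u,I_j,I_{j'},u'$.
Then the edge from $u$ to $I_{j'}$ crosses the edge from $u'$ to $I_j$, which proves the claim.

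There are at most $k\binom k2<k^3$ choices of $\{u,u'\}$ and $P$.
Hence one of the triples also satisfies~(C3).
\end{proof}

\begin{lemma}\label{lem:confine}
Consider a cell on $C$ in round $i<k^2$ with center $v$ and interval $I$.
Then $\calP_v=\{p_u\mid u\in C\}$, and every neighbor $w$ of $v$ that is added in round $i+1$ lies
in $I$.
\end{lemma}
\begin{proof}
The $k$ distinct pages $p_u$ belong to $\calP_v$, and $|\calP_v|\leq k$.
This gives the first statement, so $vw$ lies on $p_u$ for some $u\in C$.
The vertex $w$ is none of $u,v^-,v^+$.
If $w\notin I$, then by Observation~\ref{obs:trap} the edge $vw$ crosses $uv^-$ or $uv^+$.
Both of these lie on $p_u$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:descent}
There is a cell of weight $k$ in some round $i<k^2$.
\end{lemma}
\begin{proof}
Consider a cell on $C$ in round $i<k^2$ with center $v$, interval $I$ and weight greater than $k$.
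There are $u\in C$ and a page $P\in A_u\setminus\{p_u\}$.
By Lemma~\ref{lem:cell}, the clique $C'=C-u+v$ has a cell in round $i+1$.
Denote its interval by $I'$ and its sets of pages by $A'_w$ for $w\in C'$.
By Lemma~\ref{lem:confine} both ends of $I'$ lie in $I$, so $I'\subseteq I$.
Therefore
\[
 A'_w\subseteq A_w\ \text{ for }w\in C-u,
 \qquad\text{and}\qquad
 A'_v\subseteq\calP_v=\{p_w\mid w\in C\}.
\]
All these sets are contained in $\bigcup_{w\in C}A_w$, and by~(C3) none of them contains $P$.
So the new cell has smaller weight.

Starting from a cell in round $1$, we reach weight $k$ after at most $k^2-k$ such steps.
This happens in a round $i\leq k^2-k+1<k^2$.
\end{proof}

Take a cell as in Lemma~\ref{lem:descent}, on a clique $C$, with center $v$ and interval $I$.
Then $A_u=\{p_u\}$ for every $u\in C$.
For each $u\in C$, let $w_u$ be the center of a cell on $C-u+v$ in the next round.
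By Lemma~\ref{lem:confine} we have $w_u\in I$.
Hence $u'w_u$ lies on $p_{u'}$ for every $u'\in C-u$.
The $k$ edges from $w_u$ to $C-u+v$ lie on distinct pages, and $vw_u$ lies on a page of $\calP_v$.
This forces $vw_u$ onto $p_u$.

Since $k\geq3$, two of the vertices $w_u$ lie on the same side of $v$.
After reversing the spine if necessary, we have $v\prec w_u\prec w_{u'}$ for some $u\neq u'$.
These three vertices lie in $I$, and $u'$ does not.
So the edges $vw_{u'}$ and $u'w_u$ cross, although both lie on $p_{u'}$.
This contradiction proves Theorem~\ref{thm:tw}.

\medskip

We note two consequences.
First, Merker and Ueckerdt~\cite[Section~4]{MU19} left open whether every $k$-tree has an ordering in
which any two classes of its proper $(k+1)$-coloring induce a crossing-free tree.
Such an ordering would give a $k$-local book embedding, so the answer is negative for all $k\geq3$.
Second, graphs of tree-width $3$ have no $K_5$-minor, so Theorem~\ref{thm:planar} does not extend to
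$K_5$-minor-free graphs.

\section{Conclusions and Open Problems}

Together with the earlier results quoted in Section~\ref{sec:results}, our theorems give
\[
 \max_{G\text{ planar}}\pn_\ell(G)=3<4=\max_{G\text{ planar}}\pn(G).
\]
For graphs of tree-width $k$, the maxima of all three page numbers agree.
They equal $k$ for $k\leq2$ and $k+1$ for $k\geq3$.
The following problems on the union page number are not settled here.
\begin{itemize}
 \item Is the largest union page number of a planar graph $3$ or $4$?
 To turn the embedding of Section~\ref{sec:planar} into a union embedding, one would like to
 $3$-color the pages so that every list gets three colors.
 This fails in general: two pages $S_u,S_v$ with $u,v\prec t$ would get the same color, and a later
 vertex may use both.

 \item Let $f(k)$ be the largest union page number of a graph with local page number at most $k$.
 Theorem~\ref{thm:ratio} gives
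 \[
  2k-2\leq f(k)\leq 3k+O(\log k),
 \]
 which improves on $f(k)\leq4k+2$ for all large $k$.
 What is the correct leading coefficient?
 Our upper bound uses only star forests and holds for every ordering of the spine, so it does not
 exploit the full freedom of union embeddings.
\end{itemize}

\end{document}
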